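\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\textsf{CH}}

\title{Computing the Center Region by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oh and Ahn proved that the region of Tukey depth at least $\ell$ of $n$ points in $\R^3$ can be computed in $O(n^2\log^4 n)$ time. We give a short proof of this theorem that uses no parametric search, $\epsilon$-nets or cuttings. It reduces the problem to $O(n)$ convex hulls of levels in line arrangements, and finds each hull by repeated sorting. The algorithm is deterministic, needs no general position assumption, and runs in $O(n^2\log^2 n)$ time.
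\end{abstract}

\section{Introduction}
Fix a set $S$ of $n$ points in $\R^d$. A point $z$ has \emph{(Tukey) depth} at least $\ell$ if every closed halfspace containing $z$ contains at least $\ell$ points of $S$. These points $z$ form a convex set $D_\ell$. For $\ell=\lceil n/(d+1)\rceil$, it is nonempty by Helly's theorem and is known as the \emph{center region}. This paper concerns the computation of $D_\ell$ in $\R^3$ for an arbitrary $\ell$.

\paragraph{Previous work.}
In the plane, Matou\v{s}ek~\cite{Mat} computes $D_\ell$ in $O(n\log^4 n)$ time by two levels of parametric search. A randomized algorithm of Chan, Har-Peled and Jones~\cite{CHJ} takes $O(n\log^2 n)$ expected time.

In $\R^3$, Agarwal, Sharir and Welzl~\cite{ASW} obtain $O(n^{2+\epsilon})$ time by constructing a convex polygon on each of the $n$ dual planes. The subproblem on a plane involves both upper and lower halfplanes, so it is not an instance of Matou\v{s}ek's problem. They solve it by a recursion on $\epsilon$-nets that calls a search procedure designed for this setting. Oh and Ahn~\cite{OA} keep that procedure and refine the triangles of the recursion, which gives $O(n^2\log^4 n)$ time.

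\paragraph{Our result.}
We prove the theorem of Oh and Ahn, with the bound $O(n^2\log^2 n)$, in two independent steps.

Section~\ref{sec:space} shows that each lower halfplane in the subproblem can be replaced by at most two upper halfplanes. What remains is to compute the convex hull of an ordinary level of at most $3n$ lines in a vertical slab. This substitution replaces both the search procedure of~\cite{ASW} and the recursions of~\cite{ASW,OA}. Together with any $O(n\log^4 n)$-time planar algorithm, it already gives the bound of~\cite{OA}. The order of the planes, the polygons, and the idea behind Lemma~\ref{lem:descend} are due to~\cite{ASW}; we prove what we use.

Section~\ref{sec:plane} solves the planar problem directly, so that no parametric search is hidden in a subroutine. It keeps a list of lines and a rank for each slab, as in~\cite{Mat}. Measuring progress by crossings and splitting at a median of paired crossings come from ham-sandwich algorithms~\cite{LMS,Meg}. The counter in Lemma~\ref{lem:few} is of a kind familiar from bounds on $(\le k)$-levels~\cite{AG}. To our knowledge, the substitution and the resulting planar algorithm are new. We do not treat the colored variants in~\cite{OA}.

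\section{Preliminaries}
We work in the real RAM model. Besides sorting, we use the following textbook routines. A line can be intersected with a convex $N$-gon in $O(\log N)$ time. The convex hull of $N$ points in $\R^2$, and the intersection of $N$ halfspaces in $\R^3$~\cite{PM}, can be computed in $O(N\log N)$ time. Given two linear orders on $N$ items, merge sort counts in $O(N\log N)$ time, for every item, the items that precede it in both orders.

\paragraph{Level of an arrangement.}
The \emph{$\ell$-level} of a multiset of affine functions is the function whose value at each point is the $\ell$th smallest of their values. For a continuous piecewise linear function $\varphi$ on an interval or a square, its \emph{hull} $\widehat\varphi$ is the least concave function on that domain with $\widehat\varphi\ge\varphi$. We identify nonvertical lines and planes with affine functions.

\paragraph{Duality transform.}
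Since $D_0=\R^3$ and $D_\ell=\emptyset$ for $\ell>n$, we assume $1\le\ell\le n$. The dual of a point $z$ is the function $z^*(w)=\langle z,w\rangle$. By the definition of depth, $z\in D_\ell$ if and only if, for every $w\neq0$, the value $z^*(w)$ is at least the $\ell$th smallest of the values $p^*(w)$, $p\in S$. By scaling, it suffices to take $w$ on the six facets of the cube $[-1,1]^3$. On each facet the duals are affine functions on the square $Q=[-1,1]^2$.

We may assume that any two points of $S$ differ in all three coordinates. Indeed, in $O(n^2)$ time we find a number $T$ exceeding all real roots of the nonzero polynomials $\langle p-p',(1,t,t^2)\rangle$, for distinct $p,p'\in S$. We apply the invertible linear map with rows $(1,t,t^2)$, $t=T,T+1,T+2$, which preserves depth, and map the answer back at the end.

\section{Computing the Center Region in \texorpdfstring{$\R^3$}{R3}}
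\label{sec:space}
We reduce the problem to the following lemma, which is proved in Section~\ref{sec:plane}.

\begin{lemma}\label{lem:plane}
For a multiset of $n$ nonvertical lines and $1\le \ell\le n$, the hull of the $\ell$-level over a given compact interval has $O(n)$ vertices and can be computed in $O(n\log^2 n)$ time.
\end{lemma}

\subsection{The Polygons of Agarwal, Sharir and Welzl}
Fix a facet of the cube and identify it with $Q$, with coordinates $(x,y)$. Let $h_1,\dots,h_n$ be the duals of the points of $S$, in strictly decreasing order of the coefficient of $y$, and let $\lambda$ be their $\ell$-level on $Q$. Put
\[
F_j=\{p\in Q\mid h_j(p)\le\lambda(p)\},\qquad
C_j=\{p\in Q\mid h_j(p)\le\widehat\lambda(p)\}.
\]
The set $C_j$ is convex and contains $F_j$. For $j=1,\dots,n$ in turn, we construct a convex polygon $K_j$ with $O(n)$ vertices, possibly degenerate or empty, such that
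\[
F_j\subseteq K_j\subseteq C_j .
\]

\begin{observation}\label{obs:constraints}
We have $z^*\ge\lambda$ on $Q$ if and only if $z^*(v)\ge h_j(v)$ for every $j$ and every vertex $v$ of $K_j$.
\end{observation}
\begin{proof}
If $z^*\ge\lambda$, then $z^*\ge\widehat\lambda$, and $\widehat\lambda\ge h_j$ on $K_j$. Conversely, each $p\in Q$ has $\lambda(p)=h_j(p)$ for some $j$. Then $p\in K_j$, so the inequalities at the vertices give $z^*(p)\ge h_j(p)$.
\end{proof}

Fix $j$, and suppose that $K_1,\dots,K_{j-1}$ are known. From now on we work in the $xy$-plane, and ``above'' and ``below'' refer to $y$. For $i\ne j$, the equation $h_i=h_j$ defines a nonvertical line $e_i$. Call it \emph{old} if $i<j$ and \emph{new} if $i>j$. By the order of the planes, $h_i<h_j$ holds below $e_i$ if it is old and above $e_i$ if it is new. Hence $F_j=\{p\in Q\mid N(p)<\ell\}$, where
\[
N(p)=\#\{\text{old lines strictly above }p\}+\#\{\text{new lines strictly below }p\}.
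\]

Let $P$ be the convex hull of the segments $K_i\cap e_i$, $i<j$, and of the part of $F_j$ on the bottom side of $Q$. We find that part by sorting along the side. Thus $P$ has $O(n)$ vertices and takes $O(n\log n)$ time to compute. Since $h_i=h_j$ on $e_i$, we have
\[
F_j\cap e_i=F_i\cap e_i\subseteq K_i\cap e_i\subseteq C_i\cap e_i=C_j\cap e_i\qquad(i<j).
\]
So $P\subseteq C_j$, and $P$ contains every point of $F_j$ on an old line. We may therefore take $K_j=\ch(P\cup F_j)$.

A directed segment is \emph{descending} if it points downward and is vertical or has larger absolute slope than every $e_i$. A single point also counts as descending.

\begin{lemma}\label{lem:descend}
A descending segment in $Q$ that starts in $F_j$ and avoids $P$ meets no old line and is contained in $F_j$.
\end{lemma}
\begin{proof}
Every difference $y-e_i(x)$ decreases along the segment. So $N$ does not increase up to and including the first point on an old line, if there is one. That point would lie in $F_j$, and hence in $P$. Thus there is no such point, and $N<\ell$ throughout.
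\end{proof}

The vertical segment from a point of $F_j$ to the bottom side of $Q$ must meet $P$: otherwise its lower end is in $F_j$ by the lemma, and so in $P$ after all. In particular, $K_j=\emptyset$ if $P=\emptyset$. Otherwise, let $I=[a,b]$ be the $x$-range of $P$, and let $f$ be the concave function on $I$ that bounds $P$ from above. Then
\[
F_j\subseteq P\cup U,\qquad\text{where } U=\{(x,y)\mid x\in I,\ f(x)<y\le1\}.
\]

\subsection{Our Algorithm}
We replace the old lines by lines that, like the new ones, are counted when they pass below a point. Choose $M>0$ larger than the absolute slopes of all lines $e_i$ and all edges of $f$. For an old line $e$, the set $J=\{x\in I\mid e(x)\le f(x)\}$ is an interval, by concavity. If $J$ is empty, $e$ has one \emph{substitute}, the line $y=-2$. If $J=[s,t]$, its substitutes are
\begin{itemize}
\item the line of slope $M$ through $(s,f(s))$, provided that $s>a$, and
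\item the line of slope $-M$ through $(t,f(t))$, provided that $t<b$.
\end{itemize}

\begin{lemma}\label{lem:substitute}
A point $p\in U$ lies in $F_j$ if and only if the total number of new lines and substitutes strictly below $p$ is less than $\ell$.
\end{lemma}
\begin{proof}
Let $p=(x,y)$, and call this number $N'(p)$. If an old line $e$ is strictly above $p$, then $x\notin J$. By the choice of $M$, some substitute of $e$ has height at most $f(x)<y$ at $x$. Hence $N(p)\le N'(p)$.

It remains to prove $N'(p)\le N(p)$ for $p\in F_j$. Fix an old line $e$. We claim that its substitute of slope $M$ can be strictly below $p$ only if $x<s$. Suppose that it is strictly below $p$ and $x\ge s$. As $s>a$, we have $e(s)=f(s)$, and $e>f$ to the left of $s$. For small $\delta>0$, the point $p'=(s-\delta,e(s-\delta))$ is therefore strictly above $f$, and $pp'$ has slope greater than $M$. So $pp'$ is a descending segment in $U$ that ends on $e$, contrary to Lemma~\ref{lem:descend}. Symmetrically, the substitute of slope $-M$ can be strictly below $p$ only if $x>t$.

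Thus at most one substitute of $e$ is strictly below $p$. If there is one, then $x\notin J$, that is, $e(x)>f(x)$. This forces $e(x)>y$, since otherwise the vertical segment from $p$ down to $e$ contradicts Lemma~\ref{lem:descend}. So $e$ is counted in $N(p)$.
\end{proof}

Let $\mu$ be the $\ell$-level over $I$ of the multiset consisting of the new lines, all substitutes, and $\ell$ copies of the line $y=1$. There are at most $3n$ lines, and $\mu\le 1$. Lemma~\ref{lem:substitute} says that
\[
F_j\setminus P=F_j\cap U=\{(x,y)\mid x\in I,\ f(x)<y\le\mu(x)\}.
\]
Hence $K_j$ has the same lower boundary as $P$, and its upper boundary is the hull of $\max(f,\mu)$. The latter is the upper convex hull of the vertices of $f$ and of $\widehat\mu$. By Lemma~\ref{lem:plane}, $K_j$ has $O(n)$ vertices and is found in $O(n\log^2 n)$ time.

We do this for every $j$ and each of the six facets. Observation~\ref{obs:constraints} then describes $D_\ell$ by $O(n^2)$ linear inequalities in $z$, and we intersect these halfspaces in $O(n^2\log n)$ time.

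\begin{theorem}\label{thm:main}
For any set of $n$ points in $\R^3$ and any integer $\ell\ge0$, a deterministic algorithm computes the region of depth at least $\ell$ in $O(n^2\log^2 n)$ time. In particular, this holds for the center region.
\end{theorem}

\section{Computing the Convex Hull of a Level in \texorpdfstring{$\R^2$}{R2}}
\label{sec:plane}
We now prove Lemma~\ref{lem:plane}. Let $L$ be the multiset of $n$ lines, and let $\lambda$ be its $\ell$-level on $[a,b]$. We assume $a<b$, the other case being trivial.

We maintain a growing set of \emph{walls} $w\in[a,b]$, initially $\{a,b\}$, and the upper convex hull $q$ of the points $(w,\lambda(w))$. Thus $q$ is a concave function, $q\le\widehat\lambda$, and $q\ge\lambda$ at every wall. We add walls until $q\ge\lambda$ everywhere, at which point $q=\widehat\lambda$.

A \emph{slab} is the closed interval between two consecutive walls. Its \emph{left order} and \emph{right order} list the lines from bottom to top just inside its two walls, with identical lines ordered by a fixed index. A line is \emph{under} another if it precedes it in both orders. This relation is transitive and persists in subslabs. Two lines \emph{cross} in the slab if the orders disagree on them, that is, if they are distinct and meet over its interior.

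\subsection{Subprocedures: Pruning and Splitting a Slab}
In each slab, $L$ is partitioned into \emph{low} lines, \emph{high} lines, and a \emph{list} $G$. We store only $G$ and the integer $u=\ell-\#\{\text{low lines}\}$. Initially $G=L$. There are two invariants.
\begin{itemize}
\item[(I1)] Every low line is at most $q$ throughout the slab.
\item[(I2)] Every high line has at least $u$ lines of $G$ under it.
\end{itemize}
Both persist when $q$ grows, and when a subslab inherits the partition. For $x$ in the slab and $y\ge q(x)$, they imply
\begin{equation}\label{eq:rank}
\lambda(x)\le y\quad\Longleftrightarrow\quad\text{at least $u$ lines $g\in G$ have $g(x)\le y$.}
\end{equation}
Indeed, all $\ell-u$ low lines are at most $y$ at $x$. If no high line is, the equivalence is immediate. If some high line is, both sides hold by (I2).

By~\eqref{eq:rank}, we can compute $\max(q(x),\lambda(x))$ from $q$, $G$ and $u$ by sorting, which is all we need to add a wall at $x$. Moreover,
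\begin{equation}\label{eq:wall}
\text{at each of the two walls, at least $u$ lines of $G$ are at most $q$.}
\end{equation}
In particular, if $G$ is empty, then $u\le0$, and \eqref{eq:rank} gives $\lambda\le q$ on the slab. Our goal is thus to empty all lists.

\paragraph{Pruning.}
First declare low every line of $G$ that is at most $q$ at both walls, and decrease $u$ by their number. Then declare high every line of $G$ that has at least $u$ lines of $G$ under it. Given the values of $q$ at the walls, this takes $O(|G|\log|G|)$ time.

The first step preserves (I1) by concavity, and (I2) because $u$ drops by the number of lines removed. For the second step, consider a line with at least $u$ lines of $G$ under it. If any of them is removed, take a removed one that is minimal for the relation ``under''. It has at least $u$ lines of $G$ under it, and they all survive. So (I2) is preserved. In a pruned slab, we have in addition:
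\begin{itemize}
\item[(P1)] Every line of $G$ is strictly above $q$ at one wall or both.
\item[(P2)] Every line of $G$ has fewer than $u$ lines of $G$ under it. By (I2), it has no high line under it.
\end{itemize}

\paragraph{Splitting.}
The next lemma tells us where to put a new wall.

\begin{lemma}\label{lem:split}
In a pruned slab with $|G|=k>0$, we can find in $O(k\log k)$ time an interior point $w$ such that, in each of the two subslabs, the number of crossing pairs of $G$ is smaller than in the whole slab by at least $k^2/128$.
\end{lemma}
\begin{proof}
By (P2), $u\ge1$. By~\eqref{eq:wall} and (P1), $k\ge 2u$. Let $t=\lceil k/4\rceil$, so that $2t\le k$. Let $B$ consist of the last $t$ lines of $G$ in the left order, and let $A$ consist of the last $t$ lines of $G\setminus B$ in the right order.

Every $g\in A$ crosses every $h\in B$ from below to above. Otherwise $g$ precedes $h$ in the right order, so $g$ and all of $G\setminus(A\cup B)$ are under $h$. These are $k-2t+1\ge\lfloor k/2\rfloor\ge u$ lines, contrary to (P2).

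Match $A$ and $B$ arbitrarily into pairs $(g_i,h_i)$. Let $x_i$ be the $x$-coordinate at which $g_i$ crosses $h_i$, and let $w$ be a median of the $x_i$. If $x_i,x_j\le w$, possibly with $i=j$, then $g_i(w)+g_j(w)\ge h_i(w)+h_j(w)$. Hence $g_i(w)\ge h_j(w)$ or $g_j(w)\ge h_i(w)$, so one of these two pairs crosses at or to the left of $w$. At least $t/2$ indices have $x_i\le w$, which gives at least $t^2/8\ge k^2/128$ distinct such pairs. None of them crosses in the right subslab. The left subslab is symmetric.
\end{proof}

\subsection{Main Procedure: Emptying the Lists}
Prune the initial slab. Then run one \emph{phase} for each $m=n/2,n/4,\dots$, ending with the first value less than $1$. A phase repeats the following \emph{round} as long as some list has more than $m$ lines.
\begin{enumerate}
\item Split every slab with $|G|>m$ by Lemma~\ref{lem:split}. Both subslabs inherit $G$ and $u$.
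\item Update $q$ for the new walls, and prune all slabs.
\end{enumerate}
After the last phase all lists are empty, so $q=\widehat\lambda$. The running time depends on the fact that long lists are rare, wherever the walls are.

\begin{lemma}\label{lem:few}
If all slabs are pruned, then for every real $r>0$, at most $4n/r$ lists have more than $7r$ lines.
\end{lemma}
\begin{proof}
For a line $h$, the set $T_h=\{x\in[a,b]\mid h(x)\le q(x)\}$ is a closed interval, possibly empty. Say that $h$ \emph{touches} a slab if it is in the list of the slab and $T_h$ meets the slab. By (P1), $T_h$ does not contain that slab, so each line touches at most two slabs. Hence at most $2n/r$ slabs are touched by $r$ or more lines.

Consider any other slab $[v,w]$ with $|G|>7r$. By~\eqref{eq:wall}, $u<r$. More than $6r$ lines of $G$ do not touch it, and each of them is strictly above $q$ on all of $[v,b]$ or on all of $[a,w]$. By symmetry, it suffices to show that there are at most $n/r$ such slabs in which the set $R=\{h\in G\mid h>q\text{ on }[v,b]\}$ has at least $3r$ lines.

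For $h\in L$ and $x\in[a,b]$, define
\[
c_h(x)=\#\{g\in L\mid g\text{ has smaller slope than }h,\ \ g(x)\le h(x),\ \ g>q\text{ on }[x,b]\}.
\]
This counter is nondecreasing in $x$. Let $h$ be the $i$th line of $R$ in the right order. Every line counted by $c_h(v)$ is under $h$ and is not low, so $c_h(v)<u<r$ by (P2). Of the $i-1$ predecessors of $h$ in $R$, at most $u-1$ are under $h$. The others cross $h$ from above to below, so they have smaller slope and are counted by $c_h(w)$. Thus $c_h(w)\ge i-u>r$ whenever $i>2r$.

So at least $r$ lines $h$ satisfy $c_h(v)<r<c_h(w)$. By monotonicity, each of the $n$ lines does so in at most one slab, and there are at most $n/r$ such slabs.
\end{proof}

When phase $m$ begins, every list has at most $2m$ lines, and hence at most $2m^2$ crossing pairs. Lists never grow, so a slab that is split in some round descends from slabs that were split in every earlier round of the phase. Each split removes more than $m^2/128$ crossing pairs. The phase therefore has at most $256$ rounds.

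By Lemma~\ref{lem:few} with $r=m/7$, each round adds $O(n/m)$ walls. Summing a geometric series over this phase and the earlier ones, there are $O(n/m)$ slabs throughout phase $m$. Their lists have total size $O(n)$, so a round takes $O(n\log n)$ time. There are $O(\log n)$ phases, and at the end there are $O(n)$ walls, so $q$ has $O(n)$ vertices. This proves Lemma~\ref{lem:plane} and completes the proof of Theorem~\ref{thm:main}.

For points in the plane, the same duality lets $w$ range over the four sides of $[-1,1]^2$. Four applications of Lemma~\ref{lem:plane} then describe $D_\ell$ by $O(n)$ halfplanes.

\begin{corollary}
For $n$ points in $\R^2$, the region of depth at least $\ell$ can be computed deterministically in $O(n\log^2 n)$ time.
\end{corollary}

\section{Conclusion}
A depth region in $\R^3$ costs at most $6n$ planar level hulls, each of at most $3n$ lines, plus $O(n^2\log n)$ time. Each planar hull costs $O(\log n)$ rounds of sorting. An $O(n\log n)$-time planar algorithm would thus give $O(n^2\log n)$ time in $\R^3$. The center region can have complexity $\Omega(n^2)$~\cite{ASW}, so only logarithmic factors remain to be saved in the worst case.

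\end{document}
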